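\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{sch}[thm]{Scholium}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\Ch}{\mathrm C}
\newcommand{\HH}{\mathrm H}
\newcommand{\HT}{\HH_\bullet}
\newcommand{\Hp}[1]{\HH^{\mathrm{pol}}_{#1}}
\newcommand{\HP}{\Hp{\bullet}}
\newcommand{\e}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\oo}{\texorpdfstring{$\infty$}{infinity}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
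\DeclareMathOperator*{\hocolim}{hocolim}

\title{Polygraphic homology of weak \oo-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjectures of Guetta and Maltsiniotis on the polygraphic
homology of weak $\infty$-categories \`a la Grothendieck. For every coherator
and every weak local system, this homology is that of the category of
elements. It is therefore independent of the resolution. For a strict
$\infty$-category it is the homology of the Street nerve. Polygraphic
equivalences are exactly the Thomason equivalences, and between
$\infty$-groupoids they are exactly the folk equivalences. We also show that
coherators are strict test categories. Finally, when strict resolutions are
used, the comparison morphism from homology to polygraphic homology is always
bijective in degrees at most $3$ and surjective in degree $4$. Both bounds
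are optimal.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The idea that the homology of a higher groupoid should be read off from its
cells goes back to Grothendieck's \emph{Pursuing Stacks}~\cite{PS}. For strict
$\infty$-categories, a construction of this kind was given by
M\'etayer~\cite{Met}. One replaces $X$ by a polygraph $P$, by means of a
trivial fibration $P\to X$, and one abelianizes $P$. The resulting
\emph{polygraphic homology} agrees with the homology of the nerve for monoids
(Lafont and M\'etayer~\cite{LM}) and for categories (Guetta~\cite{Gue}).

Guetta and Maltsiniotis~\cite{GM} added coefficients. A \emph{weak local
system} on a strict $\infty$-category $X$ is an abelian presheaf $M$ on its
fundamental category. It is a \emph{local system} if it inverts all arrows.
To these data they attach a complex $\Ch(X,M)$, a polygraphic homology
$\HP(X,M)$ represented by $\Ch(P,M)$, and a \emph{comparison morphism}
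\[
\alpha:\HT(X,M)\longrightarrow\HP(X,M)
\]
in the derived category of abelian groups, whose source is the homology of the
Street nerve of $X$. Their comparison theorem~\cite[Theorem~3]{GM} says that
$\alpha$ is invertible when $X$ is a $1$-category and $M$ is a local system.
This fails for $2$-categories. The \emph{bubble} $\mathbb B$, freely generated
by one object and one $2$-cell, has no polygraphic homology above degree~$2$,
although its nerve is a $K(\Z,2)$.

In Appendix~C of~\cite{GM} it is conjectured that the failure is due only to
the strictness of the resolution. Let $C$ be a coherator for
$\infty$-categories~\cite{Mal}. Its models are the weak $\infty$-categories of
type $C$, or \emph{$\infty$-$C$-categories}. A strict $\infty$-category $X$
defines such a model $u^*X$, and $u^*$ has a left adjoint $u_!$. The
polygraphic homology of an $\infty$-$C$-category $X$ is defined by the complex
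$\Ch(u_!P,M)$, where $P\to X$ is now a resolution by a \emph{weak} polygraph.
That this does not depend on $P$ is Conjecture~C.1 of~\cite{GM}. We prove it
by identifying the result with the homology of the category of elements $C/X$
(Theorem~\ref{thm:main}).

\begin{thmi}
Let $X$ be an $\infty$-$C$-category and $M$ a weak local system on $X$. For
every polygraphic resolution $P\to X$, there is a canonical isomorphism
$\Ch(u_!P,M)\simeq\HT(C/X,M)$ in the derived category of abelian groups.
\end{thmi}

We deduce Conjecture~C.2, the one announced in the abstract of~\cite{GM}. It
is a comparison theorem with no hypothesis on $X$ or on $M$
(Theorem~\ref{thm:comp}).

\begin{thmi}
For every strict $\infty$-category $X$ and every weak local system $M$ on $X$,
there is a canonical isomorphism $\HP(u^*X,M)\simeq\HT(X,M)$. It identifies
the canonical morphism $\HP(u^*X,M)\to\HP(X,M)$ with $\alpha$.
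\end{thmi}

Three classes of morphisms of $\infty$-$C$-categories are in play. The class
$\W_{\mathrm{folk}}$ of \emph{folk equivalences} generalizes equivalences of
categories. The class $\W_{\mathrm{pol}}$ of \emph{polygraphic equivalences}
is detected by the fundamental groupoid and by the polygraphic homology of
local systems. The class $\W_{\mathrm{Thom}}$ of \emph{Thomason equivalences}
is detected by the homotopy type of $C/X$. In the strict setting, neither of
the last two classes contains the other~\cite[6.7]{GM}. The next statement
settles Conjecture~C.3 of~\cite{GM} and the conjecture on $\infty$-groupoids
made in its introduction (Theorems~\ref{thm:folk} and~\ref{thm:classes}).

\begin{thmi}
For $\infty$-$C$-categories we have
$\W_{\mathrm{folk}}\subset\W_{\mathrm{pol}}=\W_{\mathrm{Thom}}$. Between
$\infty$-groupoids, the three classes coincide.
\end{thmi}

Here an $\infty$-groupoid is an $\infty$-$C$-category whose cells are weakly
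invertible. The three classes also coincide for the models of any coherator
for $\infty$-groupoids. Moreover, coherators of both kinds are strict test
categories (Section~\ref{sec:gpd}). They were conjectured to be test
categories; see~\cite{AraTest} and~\cite[Appendix~C]{GM}.

The same methods show how far $\alpha$ itself is invertible. For constant
coefficients, Guetta~\cite[\S4.6]{GueTh} proved that it is bijective in
degrees $0$ and $1$, conjectured that the two homologies agree in degree $2$,
and left degree $3$ open. We obtain the exact range
(Section~\ref{sec:strict}).

\begin{thmi}
For every strict $\infty$-category $X$ and every weak local system $M$ on $X$,
the morphism $\HH_n(X,M)\to\Hp n(X,M)$ is bijective for $n\leq3$ and
surjective for $n=4$. It need not be injective for $n=4$, nor surjective for
$n=5$. If $X$ is a $1$-category, it is bijective for all $n$.
\end{thmi}

Theorem~1 rests on two independent facts. First, a trivial fibration does not
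change the homotopy type of $C/X$. We prove this by computing truncations of
$C/X$ as iterated classifying spaces of Segal spaces. Second, for a polygraph
$P$ the homology of $C/P$ is computed by the generators of $P$. This comes
from the freeness of $C$, which gives the functor of $k$-chains a projective
resolution of length one. Neither step needs cylinders or a model structure on
weak $\infty$-categories.

Iterated classifying spaces are familiar from the work of Tamsamani~\cite{Tam}
and Berger~\cite{Ber2}, and from the comparison of strict nerves by Ara and
Maltsiniotis~\cite{AM}. Computing the homology of a small category from a
resolution of the constant functor is Grothendieck's method of
integrators~\cite{PS}; see Hubert~\cite{Hub} for recent work on abelian
presheaves on test categories. The closest recent result is the proof by
OpenAI~\cite{OAI} of the homotopy hypothesis for coherators for
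$\infty$-groupoids in the Ara--Henry convention. That proof also uses a
descending induction from a finite cutoff, in order to build partial
cylinders. It concerns $\infty$-groupoids only, and our proofs do not rely on
its main theorem.

\subsection*{Plan of the article}
Section~1 fixes the terminology. Section~2 studies the homotopy type of $C/X$,
and Section~3 computes the homology of $C/P$ for a polygraph $P$. The three
conjectures are proved in Section~4. Section~5 treats test categories and
Grothendieck $\infty$-groupoids, and Section~6 returns to strict resolutions.
The appendix proves a lemma on the structure of coherators.

\section{Reminders on coherators and weak \oo-categories}

The material of this section is known; see \cite{Mal}, \cite{AraTh},
\cite{Ber1} and~\cite{Ber2}.

\begin{paragr}
For a globular set $X$, we write $X_k$ for its set of $k$-cells and $X_{<j}$
for the globular subset of cells of dimension $<j$. A \emph{$j$-boundary} is a
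pair of parallel $(j-1)$-cells; by convention there is exactly one
$0$-boundary. A $j$-cell $c$ has a boundary $\partial c$. A morphism
$f:X\to Y$ is a \emph{trivial fibration} if, for every $j$-boundary $\sigma$
of $X$, every $j$-cell with boundary $f\sigma$ lifts to a $j$-cell with
boundary $\sigma$. If $X$ underlies a strict or weak $\infty$-category, we
denote by $O(X,\sigma)$ the set of $j$-cells with boundary $\sigma$,
preordered by the existence of a $(j+1)$-cell from one to the other.

The \emph{globular sums}
$D_{i_1}\amalg_{D_{i'_1}}\cdots\amalg_{D_{i'_{m-1}}}D_{i_m}$ span a full
subcategory $\Theta_0$ of globular sets. Its morphisms are injective and are
called \emph{globular}. The objects of a globular sum are linearly ordered,
and $\top$ denotes the last one.
\end{paragr}

\begin{paragr}\label{theta}
The free strict $\infty$-categories $\Theta[S]$ on the globular sums span
Joyal's category $\Theta$. We use the following standard facts.
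\begin{itemize}
\item[($\Theta$1)] The \emph{active} and the globular morphisms form a unique
factorization system on $\Theta$. In particular, if $a$ is active and $xa$
factors through a globular morphism, then so does $x$. An active morphism
$T\to S$ preserves $\top$, and its existence implies $\dim S\leq\dim T$.
\item[($\Theta$2)] An active morphism $a_{k,S}:D_k\to S$ exists if and only if
$k\geq\dim S$, and it is unique. For $k>\dim S$, its source and target are
$a_{k-1,S}$. For $k=\dim S>0$, they are $i_sa_{k-1,S^-}$ and $i_ta_{k-1,S^-}$.
Here $i_s\neq i_t$ are the source and target inclusions of the truncated sum
$S^-$, which has dimension $k-1$.
\item[($\Theta$3)] Each $O(\Theta[S],\sigma)$ is empty or has a least element.
If $\dim S\leq k$, a $k$-cell of $\Theta[S]$ is determined by its boundary.
\end{itemize}
The last fact follows by induction, for all finite products of objects of
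$\Theta$ at once. Indeed, the $\infty$-category of arrows from $a$ to $b$ in
$\Theta[S]$ is empty if $a>b$. Otherwise it is a finite product of objects of
$\Theta$ of smaller dimension.
\end{paragr}

\begin{paragr}\label{free}
A \emph{free theory} $A$ is the colimit of a tower
$\Theta_0=A_0\to A_1\to\cdots$ of categories with globular sums, all with the
same objects, of the following kind. The category $A_{r+1}$ is obtained from
$A_r$ by universally adjoining liftings $\omega:D_k\to S_\omega$ to a family
of parallel pairs $f_\omega,g_\omega:D_{k-1}\to S_\omega$. We call the
$\omega$ the \emph{generators}, and write $\Omega_k$ for the set of those of
dimension $k$. The set $\Omega_0$ is empty, and $\Hom_A(D_0,S)=S_0$.

A \emph{model} of $A$ is a presheaf $X$ taking globular sums to limits. Thus
$X(S)$ is the set of morphisms of globular sets $x:S\to X$. We write
$x\varphi$ for the action of a morphism $\varphi$ of $A$. By the universal
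property, a model is the same as a globular set with operations
$x\mapsto x\omega$, chosen successively along the tower and subject only to
$\partial(x\omega)=(xf_\omega,xg_\omega)$. Morphisms of models are the
morphisms of globular sets that commute with these operations. The
representable presheaf $A[S]$ is the free model on the globular set $S$.

A \emph{cell complex} is a model built from the empty model in a possibly
transfinite sequence of steps, each of which freely adjoins cells with
prescribed boundaries. These cells form its \emph{basis}. It is a
\emph{polygraph} if the $k$-cells are adjoined at step $k$. For instance,
$A[S]$ is a polygraph whose basis consists of the cells of $S$.
\end{paragr}

\begin{paragr}
A morphism of a free theory is \emph{algebraic} if it factors through no
globular morphism other than the identity. A parallel pair
$f,g:D_{k-1}\to S$ is \emph{admissible} if $f$ and $g$ are algebraic, or if
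$f=i_sf'$ and $g=i_tg'$ with $f'$ and $g'$ algebraic. A \emph{coherator for
$\infty$-categories} is a free theory in which every admissible pair has a
lifting, and whose tower adjoins liftings only to admissible
pairs~\cite[\S4]{Mal}. From now on $C$ is an arbitrary such coherator, and its
models are called $\infty$-$C$-categories.

The next lemma is in substance due to Ara~\cite{AraTh}. We give a proof in
Appendix~\ref{app}.
\end{paragr}

\begin{lemma}\label{lem:coh}
\emph{(a)} There is a unique functor $u:C\to\Theta$ under $\Theta_0$. It sends
the generators to active morphisms.

\emph{(b)} Globular morphisms are monomorphisms in $C$. A morphism $\varphi$
of $C$ factors through a globular morphism $i$ if and only if $u\varphi$ does.

\emph{(c)} For every $S$, the morphism $C[S]\to u^*\Theta[S]$ is a trivial
fibration.
\end{lemma}

\begin{paragr}
Restriction along $u$ is a fully faithful functor $u^*$ from strict
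$\infty$-categories to $\infty$-$C$-categories. Its left adjoint $u_!$ takes a
polygraph to a strict polygraph with the same basis. Following
\cite[Appendix~C]{GM}, the fundamental groupoid and the (weak) local systems
of an $\infty$-$C$-category $X$ are those of $u_!X$. A \emph{polygraphic
resolution} is a trivial fibration $P\to X$ whose source is a polygraph, and
one sets $\HP(X,M)=\Ch(u_!P,M)$. Throughout, inverse images of $M$ are again
denoted by $M$.

Recall that for a strict $\infty$-category $Y$, the group $\Ch_k(Y,M)$ is the
quotient of $\bigoplus_{y\in Y_k}M_{t_0y}$ by the relations
\[
(y*_0z,m)=(y,m)+(z,(t_1y)^*m),\qquad (y*_iz,m)=(y,m)+(z,m)\quad(0<i<k).
\]
If $Y$ is a polygraph with basis $B$, then
$\Ch_k(Y,M)=\bigoplus_{b\in B_k}M_{t_0b}$ by \cite[Proposition~3.30]{GM}.
\end{paragr}

\begin{paragr}\label{asph}
A \emph{Thomason equivalence} of small categories is a functor whose nerve is
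a weak equivalence. A small category is \emph{aspherical} if its nerve is
contractible. A functor $I'\to I$ is \emph{aspherical} if all the comma
categories $I'/i$ are. Restriction along such a functor does not change the
homotopy colimit of a presheaf of spaces or of complexes
\cite[Theorem~4.1.3.1]{Lur}. In particular, it is a Thomason equivalence. If
$v:A'\to A$ is aspherical and $X$ is a presheaf on $A$, then $A'/v^*X\to A/X$
is aspherical, because its comma categories are comma categories of $v$.
\end{paragr}

\begin{paragr}
Let $E(S)$ be the groupoid with set of objects $S_0$ and exactly one arrow
between any two objects. For a model $X$ of a free theory $A$, put
$\Pi_1(X)=\varinjlim_{(S,x)\in A/X}E(S)$. For $A=C$ this is $\Pi_1(u_!X)$,
since $u_!X=\varinjlim\Theta[S]$. There is a functor $\ell:A/X\to\Pi_1(X)$
which sends $(S,x)$ to $x\top$, and a morphism $\varphi$ with target $(S,x)$
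to the image under $x$ of the arrow $\varphi\top\to\top$.
\end{paragr}

\begin{lemma}\label{lem:pi1}
The functor $\ell$ induces an equivalence $\Pi_1(A/X)\to\Pi_1(X)$.
\end{lemma}

\begin{proof}
An object $v$ of $S$ is a morphism $v:(D_0,xv)\to(S,x)$. Send the arrow
$v\to w$ of $E(S)$ to $w^{-1}v$. These functors are compatible with the
morphisms of $A/X$, so they define $g:\Pi_1(X)\to\Pi_1(A/X)$. We have
$\ell g=1$, and the morphisms $\top:(D_0,x\top)\to(S,x)$ form an isomorphism
$g\ell\simeq1$.
\end{proof}

\section{The homotopy type of a weak \oo-category}

In this section, colimits and Kan extensions of presheaves of spaces are
always homotopy colimits and homotopy Kan extensions.

\begin{paragr}\label{def:folk}
Choose in $C$ units $D_{k+1}\to D_k$ and compositions
$D_{k+1}\to D_{k+1}\amalg_{D_k}D_{k+1}$. A cell $e:a\to b$ of an
$\infty$-$C$-category is \emph{reversible} if, coinductively, there are a cell
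$e':b\to a$ and reversible cells $e'*e\to1_a$ and $e*e'\to1_b$. An
\emph{$\infty$-groupoid} is an $\infty$-$C$-category in which all cells of
positive dimension are reversible.

A morphism $f:X\to Y$ is a \emph{folk equivalence} if, for every $j$-boundary
$\sigma$ of $X$ and every $j$-cell $y$ with boundary $f\sigma$, there are a
$j$-cell $x$ with boundary $\sigma$ and a reversible cell $fx\to y$. It is a
\emph{Thomason equivalence} if $C/X\to C/Y$ is one.

Consider the cells of $C[S]$ whose image in $\Theta[S]$ is a unit. By
Lemma~\ref{lem:coh}(c), each has an inverse and two witnesses in the same
class. They are therefore reversible. Hence units are reversible in every
model, and trivial fibrations are folk equivalences.
\end{paragr}

\begin{thm}\label{thm:folk}
Every folk equivalence of $\infty$-$C$-categories is a Thomason equivalence.
The converse holds for morphisms between $\infty$-groupoids.
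\end{thm}

The proof will use three lemmas.

\begin{paragr}
For a model $X$ and $x,x'\in X(S)$, write $x\equiv_jx'$ if $x$ and $x'$ agree
on $S_{<j}$. Morphisms of models preserve this relation. So does the action of
any $\varphi:T\to S$. Indeed, if $c$ is a cell of $T$ of dimension $<j$, then
by ($\Theta$1) and Lemma~\ref{lem:coh}(b) the morphism $\varphi c$ factors
through a globular subsum of $S$ of dimension $<j$, on which $x$ and $x'$
agree.

Applied to the representable models, this shows that $\equiv_j$ is a
congruence on $C$. Let $C^j$ be the quotient category. We get functors
\[
C\longrightarrow\cdots\longrightarrow C^{j+1}\xrightarrow{\ p\ }C^j
\longrightarrow\cdots\longrightarrow C^0
\]
which are the identity on objects. The category $C^0$ has exactly one morphism
between any two objects, since constant $\infty$-functors lift to $C$ by
Lemma~\ref{lem:coh}(c). For a model $X$ and an integer $n\geq2$, the quotient
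$X^n=X/{\equiv_n}$ is a presheaf on $C^n$. If $\dim T<n$, then $X^n(T)=X(T)$
and $\Hom_{C^n}(T,S)=\Hom_C(T,S)$.
\end{paragr}

\begin{lemma}\label{lem:conn}
The functor $C/X\to C^n/X^n$ induces bijections on $\pi_i$ for $i\leq n-2$, at
all base points.
\end{lemma}

\begin{proof}
The sums of dimension $<n$ span a common full subcategory $C_{<n}$ of $C$ and
$C^n$. Both functors $C_{<n}/X\to C/X$ and $C_{<n}/X\to C^n/X^n$ have the
categories $C_{<n}/S$ as comma categories. It suffices to show that these are
$(n-2)$-connected. Each of the two functors is then a homotopy colimit of
$(n-1)$-connected maps $C_{<n}/S\to *$, and so is $(n-1)$-connected.

By ($\Theta$1) and Lemma~\ref{lem:coh}(b), the poset $\mathcal P$ of globular
subsums of $S$ of dimension $<n$ is a reflective subcategory of $C_{<n}/S$.
Now the poset of cells of any globular sum $S'$ is the face poset of a regular
CW-complex $|S'|$. This complex is obtained by gluing balls along balls, so it
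is contractible. Hence the inclusion in $\mathcal P$ of the poset of cells of
$S_{<n}$ is aspherical. Thus $C_{<n}/S$ has the homotopy type of the
$(n-1)$-skeleton of $|S|$, which is $(n-2)$-connected.
\end{proof}

\begin{paragr}\label{Tk}
Let $T$ be a globular sum of dimension $\leq j$, and let $k=(k_c)_{c\in T_j}$
be an object of $\Delta^{T_j}$, where $\Delta$ is the simplex category. Let
$T\br k$ be the globular sum obtained from $T$ by replacing each $j$-cell $c$
by a string $c_0\to\cdots\to c_{k_c}$ of $k_c$ cells of dimension $j+1$. Thus
$T\br0=T$ and $T\br k_{<j}=T_{<j}$. By the definition of $C^{j+1}$,
\begin{equation}\label{eq:hom}
\Hom_{C^{j+1}}(T\br k,S)=\coprod_{\varphi:T_{<j}\to C[S]}\ \prod_{c\in T_j}
N_{k_c}O(C[S],\varphi\,\partial c),
\end{equation}
where $N$ is the nerve. By the Yoneda lemma, $k\mapsto T\br k$ is a functor
$\Delta^{T_j}\to C^{j+1}$. Its transition maps are the identity on $T_{<j}$.
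Its composite with $p$ is therefore canonically isomorphic to the constant
functor with value $T$.
\end{paragr}

\begin{lemma}\label{lem:kan}
Let $F$ be a presheaf of spaces on $C^{j+1}$, and let $p_!F$ be its left Kan
extension to $C^j$. For $\dim T\leq j$, the unit $F\to p^*p_!F$ induces an
equivalence
\[
\hocolim_{k\in(\Delta^{T_j})^\circ}F(T\br k)\longrightarrow(p_!F)(T).
\]
\end{lemma}

\begin{proof}
The space $(p_!F)(T)$ is the colimit of the presheaf induced by $F$ on the
category of pairs $(S,\varphi)$, with $S$ in $C^{j+1}$ and $\varphi:T\to S$ in
$C^j$. We must show that the functor $k\mapsto(T\br k,\,T\simeq T\br k)$ from
$\Delta^{T_j}$ to this category is aspherical. By~\eqref{eq:hom}, its comma
category over $(S,\varphi)$ is
\[
\prod_{c\in T_j}\Delta/NO(C[S],\varphi\,\partial c).
\]
Each preorder $O(C[S],\varphi\,\partial c)$ is nonempty, since $\varphi$ comes
from a morphism of $C$. By Lemma~\ref{lem:coh}(c) it is equivalent to
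$O(\Theta[S],u\varphi\,\partial c)$, which has a least element by ($\Theta$3).
\end{proof}

\begin{paragr}
Fix a model $X$ and $n\geq2$. Regard $X^n$ as a presheaf of discrete spaces,
and put $X^j=p_!X^{j+1}$ for $j=n-1,\dots,0$. There are maps $X(T)\to X^j(T)$,
natural in $X$ and in $T\in C$. Left Kan extension does not change the
colimit, so $X^0(D_0)$ is the homotopy type of $C^n/X^n$.

Once assertion (a) below is known, each component of $X^j(T)$ determines by
restriction a morphism $T_{<j}\to X$. For $i\leq j$ and $x:T_{<i}\to X$, we
write $X^j(T)_x$ for the union of the components that restrict to $x$. For a
$j$-boundary $\sigma$, we put $X^j(\sigma)=X^j(D_j)_\sigma$.
\end{paragr}

\begin{lemma}\label{lem:segal}
Let $0\leq j\leq n$.

\emph{(a)} If $\dim T<j$, then $X(T)\to X^j(T)$ is an equivalence.

\emph{(b)} If $\dim T\leq j$ and $x:T_{<j}\to X$, then
$X^j(T)_x\to\prod_{c\in T_j}X^j(x\,\partial c)$ is an equivalence.

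\emph{(c)} If $j<n$ and $\sigma$ is a $j$-boundary, then
$W_\sigma:[k]\mapsto X^{j+1}(D_j\br k)_\sigma$ is a Segal space with
realization $X^j(\sigma)$. Its space of objects is the set of $j$-cells with
boundary $\sigma$, and its mapping spaces are the $X^{j+1}(a,b)$.

\emph{(d)} Every component of $X^j(\sigma)$ contains the image of a $j$-cell
with boundary $\sigma$. Two such cells lie in the same component if they are
joined by a zigzag of $(j+1)$-cells. For $j<n$ the converse holds.
\end{lemma}

\begin{proof}
We use descending induction on $j$. For $j=n$, the set $X^n(T)_x$ is a point
if $x$ extends to $T$, and is empty otherwise. This gives (a), (b) and (d).

Let $j<n$, let $\dim T\leq j$ and let $x:T_{<j}\to X$. Assertion (b) for $j+1$
gives equivalences
\[
X^{j+1}(D_j\br k)_\sigma\simeq\coprod_{a_0,\dots,a_k}\ \prod_{i=1}^k
X^{j+1}(a_{i-1},a_i),\qquad
X^{j+1}(T\br k)_x\simeq\prod_{c\in T_j}(W_{x\partial c})_{k_c},
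\]
where the $a_i$ run over the $j$-cells with boundary $\sigma$. The first,
together with Lemma~\ref{lem:kan} for $D_j$, gives (c). The second is induced
by the inclusions $D_j\br{k_c}\to T\br k$. These are natural in $k$ and lie
over the morphisms $c:D_j\to T$ of $C^j$. Taking the colimit over $k$ and
using Lemma~\ref{lem:kan}, we obtain (b), because the product of spaces
commutes with colimits in each variable.

If $\dim T<j$, then $\Delta^{T_j}$ is a point, so $X^j(T)\simeq X^{j+1}(T)$.
This gives (a). Finally, by (c), the set $\pi_0X^j(\sigma)$ is obtained from
the $j$-cells with boundary $\sigma$ by identifying $a$ and $b$ whenever
$X^{j+1}(a,b)$ is nonempty. By (d) for $j+1$, this happens exactly when there
is a cell $a\to b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:folk}]
We use two consequences of Rezk's theory
\cite[Corollary~6.6, Theorem~7.7 and \S14]{Rezk}. A fully faithful and
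essentially surjective map of Segal spaces induces an equivalence of
realizations. If the homotopy category of a Segal space is a groupoid, its
mapping spaces are naturally equivalent to the path spaces of its realization.

The chosen unit and composition represent in $C^{j+1}$ the codegeneracy
$D_j\br1\to D_j\br0$ and the inner coface $D_j\br1\to D_j\br2$. So units and
composites of $(j+1)$-cells of $X$ give identities and composites in the
homotopy category of $W_\sigma$. By Lemma~\ref{lem:segal}(d) for $j+1$, a
reversible $(j+1)$-cell gives an isomorphism of this category. If $X$ is an
$\infty$-groupoid, the same assertion shows that this category is a groupoid.

Let $f:X\to Y$ be a folk equivalence, and fix $n$. We claim that
$X^j(\sigma)\to Y^j(f\sigma)$ is an equivalence for all $j\leq n$ and all
$j$-boundaries $\sigma$. For $j=n$, this says that $\sigma$ bounds a cell if
and only if $f\sigma$ does, which is true. If the claim holds for $j+1$, then
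$W_\sigma\to W_{f\sigma}$ is fully faithful. It is essentially surjective by
the definition of a folk equivalence. This proves the claim for $j$. For $j=0$
we find that $C^n/X^n\to C^n/Y^n$ is a Thomason equivalence. As $n$ is
arbitrary, Lemma~\ref{lem:conn} shows that $f$ is a Thomason equivalence.

Conversely, let $f$ be a Thomason equivalence of $\infty$-groupoids. Fix
$k\geq0$ and take $n=k+2$. We claim that for $j\leq k$, the map
$X^j(\sigma)\to Y^j(f\sigma)$ is bijective on $\pi_i$ for $i\leq k-j$. For
$j=0$ this follows from Lemma~\ref{lem:conn}. It passes from $j$ to $j+1$
because $X^{j+1}(a,b)$ is the space of paths from $a$ to $b$ in
$X^j(\partial a)$, and similarly for $Y$. Now take $j=k$ and apply
Lemma~\ref{lem:segal}(d). Every $k$-cell $y$ with boundary $f\sigma$ is joined
by a zigzag to some $fx$ with $\partial x=\sigma$. In an $\infty$-groupoid,
this zigzag can be replaced by one reversible cell $fx\to y$.
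\end{proof}

\begin{cor}\label{cor:asph}
\emph{(a)} If $X\to Y$ is a trivial fibration of $\infty$-$C$-categories, then
$C/X\to C/Y$ is aspherical.

\emph{(b)} The functor $u:C\to\Theta$ is aspherical.
\end{cor}

\begin{proof}
The comma categories are $C/(X\times_YC[S])$ and $C/u^*\Theta[S]$. Apply
Theorem~\ref{thm:folk} to the trivial fibrations $X\times_YC[S]\to C[S]$ and
$C[S]\to u^*\Theta[S]$, and note that $C/C[S]$ has a terminal object.
\end{proof}

\section{The homology of a weak polygraph}

\begin{paragr}\label{chain}
For an abelian presheaf $M$ on a small category $I$, put
$\HT(I,M)=\hocolim_{I^\circ}M=M\otimes_I^{\mathrm L}\Z$, where $\Z$ is the
constant covariant functor.

Let $A$ be a free theory. A \emph{chain functor} on $A$ is a functor $\lambda$
from $A$ to augmented chain complexes that extends the cellular chain functor
of $\Theta_0$. Thus $\lambda_k(S)$ is free on $S_k$, and $\lambda$ is a
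resolution of $\Z$. For $\varphi:D_k\to S$, let $[\varphi]\in\lambda_k(S)$ be
the image of the top cell. For $\omega\in\Omega_k$, write
$[\omega]=\sum_cn_{\omega,c}\,c$, the sum running over the $k$-cells of
$S_\omega$. For $A=C$ we always take for $\lambda$ the composite of $u$ with
abelianization.

Let $X$ be a model of $A$. We say that an abelian presheaf $M$ on $A/X$ is
\emph{adapted} if $\omega^*:M(S_\omega,x)\to M(D_k,x\omega)$ is bijective for
all generators $\omega$ and all $x\in X(S_\omega)$. For each $k$, define
\[
\begin{gathered}
\delta:\bigoplus_{\omega\in\Omega_k}\ \bigoplus_{x\in X(S_\omega)}M(S_\omega,x)
\longrightarrow\bigoplus_{e\in X_k}M(D_k,e),\\
\delta(\omega,x,m)=(x\omega,\omega^*m)-\sum_cn_{\omega,c}\,(xc,c^*m).
\end{gathered}
\]
\end{paragr}

\begin{lemma}\label{lem:delta}
Let $X$ be a cell complex with basis $B$, and let $M$ be adapted. Then
$\delta$ is injective, and $\bigoplus_{b\in B_k}M(D_k,b)$ maps isomorphically
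onto its cokernel.
\end{lemma}

\begin{proof}
Let $V$ be an abelian group. Suppose given homomorphisms
$\theta_{\omega,x}:M(S_\omega,x)\to V$ for $\omega\in\Omega_k$ and
$x\in X(S_\omega)$, and $h_b:M(D_k,b)\to V$ for $b\in B_k$. By the Yoneda
lemma, it suffices to show that the $h_b$ extend to a unique family
$(h_e:M(D_k,e)\to V)_{e\in X_k}$ such that
\begin{equation}\label{eq:h}
h_{x\omega}=\Bigl(\theta_{\omega,x}+\sum_cn_{\omega,c}\,h_{xc}\,c^*\Bigr)
(\omega^*)^{-1}.
\end{equation}

Define a globular set $Y$ over $X$ as follows. Put $Y_{<k}=X_{<k}$. A $k$-cell
of $Y$ is a pair $(e,h)$ with $e\in X_k$ and $h:M(D_k,e)\to V$. For $i>k$, an
$i$-cell of $Y$ is an $i$-cell of $X$ together with lifts of its $k$-source
and its $k$-target. In every dimension other than $k$, a cell of $X$ has
exactly one lift with a prescribed lift of its boundary.

We make $Y$ a model over $X$, proceeding along the tower as in~\ref{free}. For
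a generator of dimension other than $k$ there is exactly one possible choice.
Let $\omega\in\Omega_k$, and let $y:S_\omega\to Y$ lie over $x$. Put
$y\omega=(x\omega,h)$, where $h$ is the right-hand side of~\eqref{eq:h} with
$h_{xc}$ replaced by the second component of $yc$. The boundary condition
holds because $Y_{<k}=X_{<k}$.

A section of the morphism of globular sets $Y\to X$ is the same as a family
$(h_e)$. It commutes with the generators of dimension $k$ exactly
when~\eqref{eq:h} holds. It then commutes with all generators, by induction
along the tower and uniqueness of lifts. So the solutions of~\eqref{eq:h} are
the sections that are morphisms of models. Since $X$ is a cell complex, such a
section amounts to successive choices of lifts of the cells of $B$, with
prescribed boundaries. The choice is unique in dimensions other than $k$. In
dimension $k$ it is the choice of the $h_b$.
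\end{proof}

\begin{prop}\label{prop:cell}
Let $P$ be a cell complex with basis $B$, and let $M$ be an adapted presheaf
on $A/P$. Then $M\otimes_{A/P}\lambda_k=\bigoplus_{b\in B_k}M(D_k,b)$, and the
canonical morphism
\[
\HT(A/P,M)\simeq M\otimes^{\mathrm L}_{A/P}\lambda\longrightarrow
M\otimes_{A/P}\lambda
\]
is an isomorphism in the derived category.
\end{prop}

\begin{proof}
Consider the sequence of covariant functors on $A$
\begin{equation}\label{eq:res}
0\longrightarrow\bigoplus_{\omega\in\Omega_k}\Z\Hom_A(S_\omega,-)
\xrightarrow{\ \delta\ }\Z\Hom_A(D_k,-)\longrightarrow\lambda_k
\longrightarrow0,
\end{equation}
where $\delta(\omega,x)=x\omega-\sum_cn_{\omega,c}\,xc$ and the second map is
$\varphi\mapsto[\varphi]$. At a globular sum $T$, the second map kills the
image of $\delta$ and is the identity on $\Z T_k$. So Lemma~\ref{lem:delta},
for $X=A[T]$ and $M=\Z$, shows that \eqref{eq:res} is exact.

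The inverse image of $\Z\Hom_A(S,-)$ on $A/P$ is
$\bigoplus_{x\in P(S)}\Z\Hom_{A/P}((S,x),-)$. It is projective, and its tensor
product with $M$ is $\bigoplus_xM(S,x)$. Hence \eqref{eq:res} gives a
projective resolution of $\lambda_k$ over $A/P$, whose tensor product with $M$
is the morphism $\delta$ of~\ref{chain}. Apply Lemma~\ref{lem:delta} again,
now to $P$. It gives the formula for $M\otimes_{A/P}\lambda_k$, and shows that
$\Tor_i^{A/P}(M,\lambda_k)=0$ for all $i>0$ and all $k$.
\end{proof}

\section{The polygraphic homology of a local system on a weak \oo-category}

\begin{paragr}\label{eps}
Let $\K$ be the full subcategory of strict $\infty$-categories spanned by the
$\Theta[S]$ and the orientals $\mathcal O_n$. For $K$ in $\K$, the fundamental
category is a finite ordinal, with last object $\top$. The abelianization
$\lambda(K)=\Ch(K,\Z)$ is a resolution of $\Z$.

Let $M$ be a weak local system on a strict $\infty$-category $Y$. It defines a
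presheaf $(K,y)\mapsto M_{y\top}$ on $\K/Y$, again denoted by $M$, on which a
morphism $\varphi$ acts through the arrow $\varphi\top\to\top$. The arrows
$v\to\top$ define a morphism from the constant system $M_{y\top}$ on $K$ to
$y^*M$. By \cite[3.8]{GM}, this gives a chain map
$M_{y\top}\otimes\lambda(K)\to\Ch(Y,M)$. These maps are compatible with the
morphisms of $\K/Y$. For every functor $I\to\K/Y$ we thus obtain a morphism
\[
\e:\HT(I,M)\simeq M\otimes_I^{\mathrm L}\lambda\longrightarrow
M\otimes_I\lambda\longrightarrow\Ch(Y,M),
\]
natural in $I$ and in $Y$.

For an $\infty$-$C$-category $X$, this applies to the functor $C/X\to\K/u_!X$
induced by $u_!$. The resulting presheaf $M$ on $C/X$ is adapted, because the
generators of $C$ preserve $\top$ by Lemma~\ref{lem:coh}(a). If $M$ is a local
system, this presheaf is its inverse image under $\ell$.
\end{paragr}

\begin{thm}\label{thm:main}
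Let $X$ be an $\infty$-$C$-category, $M$ a weak local system on $X$, and
$P\to X$ a polygraphic resolution. The morphisms
\[
\Ch(u_!P,M)\xleftarrow{\ \e\ }\HT(C/P,M)\longrightarrow\HT(C/X,M)
\]
are isomorphisms in the derived category of abelian groups. In particular,
$\HP(X,M)$ is independent of the resolution up to canonical isomorphism.
\end{thm}

\begin{proof}
The second morphism is invertible by Corollary~\ref{cor:asph}(a). By
Proposition~\ref{prop:cell}, it remains to see that
$M\otimes_{C/P}\lambda\to\Ch(u_!P,M)$ is bijective. In degree $k$ both sides
are $\bigoplus_{b\in B_k}M_{t_0b}$, and the map is the identity.
\end{proof}

These isomorphisms are natural. So for $f:X'\to X$, any lift of $f$ to the
resolutions induces the same morphism $\HP(f,M)$, namely the one induced by
$C/X'\to C/X$. Following~\cite{GM}, we call $f$ a \emph{polygraphic
equivalence} if $\Pi_1(f)$ is an equivalence and $\HP(f,M)$ is invertible for
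every local system $M$ on $X$.

\begin{thm}\label{thm:classes}
A morphism of $\infty$-$C$-categories is a polygraphic equivalence if and only
if it is a Thomason equivalence.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:pi1} and Theorem~\ref{thm:main}, the first condition says
that $C/X'\to C/X$ induces an equivalence of fundamental groupoids and an
isomorphism on homology with coefficients in every local system on $C/X$. By
Whitehead's theorem \cite[Theorem~1.6 and Proposition~5.1]{GM}, this
characterizes Thomason equivalences.
\end{proof}

\begin{paragr}
Let $X$ be a strict $\infty$-category, $M$ a weak local system on $X$, and
$P\to u^*X$ a polygraphic resolution. Write $N$ for the Street nerve and $c$
for its left adjoint. By \cite[Theorem~4.8]{GM}, we have
$\HT(X,M)\simeq\Ch(cNX,M)$. The $\infty$-functors $cNX\to X$ and $u_!P\to X$
have strict polygraphs as sources. On polygraphic homology they induce the
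comparison morphism $\alpha$ and the canonical morphism
$\beta:\HP(u^*X,M)\to\HP(X,M)$ of \cite[Appendix~C]{GM}.
\end{paragr}

\begin{thm}\label{thm:comp}
There is a natural isomorphism $\kappa:\HP(u^*X,M)\to\HT(X,M)$ such that
$\alpha\kappa=\beta$.
\end{thm}

\begin{proof}
For $K$ in $\K$, the categories $\Theta/K$ and $\Delta/NK$ are aspherical.
Indeed, by the main theorem of~\cite{AM}, the cellular nerve and the Street
nerve of a strict $\infty$-category have the same homotopy type. The category
$\Theta/\Theta[S]$ has a terminal object, and $N\mathcal O_n$ is
contractible~\cite{AM2}. With Corollary~\ref{cor:asph}, it follows that all
the functors
\begin{equation}\label{eq:zig}
C/P\longrightarrow C/u^*X\longrightarrow\Theta/X\longrightarrow\K/X
\longleftarrow\Delta/NX
\end{equation}
are aspherical.

Next, the morphism $\e$ attached to $\Delta/NX\to\K/cNX$ is invertible.
Indeed, $\lambda(\mathcal O_n)$ is the normalized chain complex of the
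$n$-simplex. So $\lambda_k$ is a direct summand of $\Z\Hom_\Delta([k],-)$, and
it is projective over $\Delta/NX$. The complex $M\otimes_{\Delta/NX}\lambda$
is the normalized complex of $NX$ with coefficients in $M$. Its map to
$\Ch(cNX,M)$ is the isomorphism of \cite[Proposition~4.7]{GM}.

We define $\kappa$ by the chain of isomorphisms
\[
\begin{aligned}
\Ch(u_!P,M)\xleftarrow{\ \e\ }\HT(C/P,M)&\longrightarrow\HT(\K/X,M)\\
&\longleftarrow\HT(\Delta/NX,M)\xrightarrow{\ \e\ }\Ch(cNX,M).
\end{aligned}
\]
The morphisms $\alpha$, $\beta$ and $\kappa$ are natural in $X$. Let $Q\to X$
be a strict polygraphic resolution. Then $u^*Q\to u^*X$ is a trivial
fibration, so $\HP(u^*Q,M)\to\HP(u^*X,M)$ is invertible. It therefore suffices
to prove $\alpha\kappa=\beta$ when $X$ is a strict polygraph.

In that case $\HP(X,M)=\Ch(X,M)$, and $\alpha$ and $\beta$ are the chain maps
induced by $cNX\to X$ and $u_!P\to X$. By the naturality of $\e$, both
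$\alpha\e$ and $\beta\e$ are restrictions of the same morphism
$\e:\HT(\K/X,M)\to\Ch(X,M)$. This is the required equality.
\end{proof}

\section{Test categories and Grothendieck \oo-groupoids}\label{sec:gpd}

\begin{paragr}\label{crit}
A presheaf $X$ on a small category $A$ is \emph{aspherical} if $A/X$ is. We
use Grothendieck's criterion \cite[\S1.6]{MalH}. Suppose that the terminal
presheaf and all products of two representables are aspherical. Suppose also
that some aspherical presheaf has two global sections with empty equalizer.
Then $A$ is a strict test category.
\end{paragr}

\begin{prop}\label{prop:test}
Every coherator $C$ for $\infty$-categories is a strict test category.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:asph}(b), the functor $u^*$ preserves aspherical
presheaves. This applies to the terminal presheaf $u^*\Theta[D_0]$, and to
$u^*\Theta[D_1]$, which has two disjoint global sections. It also applies to
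$u^*(\Theta[S]\times\Theta[T])$, since $\Theta$ is a strict test
category~\cite{CM}. Finally, $C[S]\times C[T]\to u^*(\Theta[S]\times\Theta[T])$
is a trivial fibration, hence a Thomason equivalence.
\end{proof}

\begin{paragr}
A \emph{coherator for $\infty$-groupoids} is a free theory $G$ in which every
parallel pair has a lifting \cite[1.4]{Mal}. No bound is imposed on the
dimension of the sums $S_\omega$. Choosing liftings along the tower of $C$, we
get a functor $v:C\to G$ under $\Theta_0$. For a model $X$ of $G$, the
$\infty$-$C$-category $v^*X$ is an $\infty$-groupoid. We call a morphism $f$
of models a \emph{folk equivalence} if $v^*f$ is one. This is one of the usual
descriptions of weak equivalences of Grothendieck $\infty$-groupoids
\cite[Theorem~4.18]{AraHom}. \emph{Thomason equivalences} are defined by means
of $G/X$.

The augmented cellular chain complex of a globular sum is acyclic, so a chain
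functor $\lambda$ on $G$ can be chosen along the tower. Let $M$ be an abelian
presheaf on $\Pi_1(X)$, and let $P\to X$ be a trivial fibration from a cell
complex with basis $B$. Regard $M$ as a presheaf on $G/P$ through $\ell$. We
define the polygraphic homology of $X$ by the complex $M\otimes_{G/P}\lambda$.
By Proposition~\ref{prop:cell}, its term of degree $k$ is again
$\bigoplus_{b\in B_k}M_{t_0b}$. \emph{Polygraphic equivalences} are defined as
before.
\end{paragr}

\begin{thm}\label{thm:gr}
Let $G$ be a coherator for $\infty$-groupoids. Then $G$ is a strict test
category. The polygraphic homology of a model $X$ is canonically isomorphic to
$\HT(G/X,M)$. The folk, polygraphic and Thomason equivalences of models of $G$
coincide.
\end{thm}

\begin{proof}
Call a model $X$ of $G$ \emph{contractible} if $X\to *$ is a trivial
fibration. In that case $C/v^*X$ is aspherical, by Theorem~\ref{thm:folk} and
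Proposition~\ref{prop:test}. The representable models are contractible, so $v$
is aspherical. Hence $C/v^*X\to G/X$ is aspherical for every presheaf $X$. In
particular, contractible models are aspherical presheaves on $G$. Among them
are the terminal model, the products $G[S]\times G[T]$, and the model
$S\mapsto\{0,1\}^{S_0}$. So the criterion of~\ref{crit} applies.

The equivalence $C/v^*X\to G/X$ and Theorem~\ref{thm:folk} show that folk and
Thomason equivalences coincide. In particular, $G/P\to G/X$ is a Thomason
equivalence. Since $M$ is a local system, Proposition~\ref{prop:cell} gives
$M\otimes_{G/P}\lambda\simeq\HT(G/P,M)\simeq\HT(G/X,M)$. The proof of
Theorem~\ref{thm:classes} now applies unchanged.
\end{proof}

\section{The polygraphic homology of a local system on a strict
\oo-category}\label{sec:strict}

\begin{thm}\label{thm:range}
Let $X$ be a strict $\infty$-category and $M$ a weak local system on $X$. The
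comparison morphism $\HH_n(X,M)\to\Hp n(X,M)$ is bijective for $n\leq3$ and
surjective for $n=4$.
\end{thm}

The theory $\Theta$ is not free, so Proposition~\ref{prop:cell} does not apply
to it. Two lemmas give the part of the vanishing that survives. In both, $X$
is a strict polygraph.

\begin{lemma}\label{lem:low}
We have $\Tor_i^{\Theta/X}(M,\lambda_k)=0$ for $i>0$ and $k\leq1$.
\end{lemma}

\begin{proof}
The functor $\lambda_0=\Z\Hom_\Theta(D_0,-)$ is projective over $\Theta/X$.
For $k=1$, recall that the nerve of the free category on a graph has no
homology in degrees $\geq2$, with coefficients in any abelian presheaf. The
objects and $1$-cells of a polygraph form such a category. Applied to the
$\Theta[S]$, this shows that
\[
\cdots\to\Z\Hom_\Theta([3],-)\to\Z\Hom_\Theta([2],-)\to\Z\Hom_\Theta([1],-)
\to\lambda_1\to0
\]
is exact, the differentials being the alternating sums of faces. Tensor this
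projective resolution with $M$ over $\Theta/X$. For $i>0$, we find that
$\Tor_i(M,\lambda_1)$ is the homology in degree $i+1$, with coefficients in
$M$, of the free category underlying $X$. It therefore vanishes.
\end{proof}

\begin{lemma}\label{lem:tor1}
We have $\Tor_1^{\Theta/X}(M,\lambda_k)=0$ for all $k$.
\end{lemma}

\begin{proof}
The covariant functor $V=\Hom(M,\Q/\Z)$ on $\Theta/X$ inverts active
morphisms, and $\Hom(\Tor_1(M,\lambda_k),\Q/\Z)=\Ext^1(\lambda_k,V)$. So we
must split every extension $0\to V\to V'\to\lambda_k\to0$. For an object
$(S,x)$, let $\Sigma(S,x)$ be the set of splittings of its restriction to the
slice $(\Theta/X)/(S,x)=\Theta/S$. These sets form a presheaf on $\Theta/X$.

Let $\iota:\mathcal P\to\Theta/S$ be the inclusion of the poset of globular
subsums of $S$. It has a left adjoint $r$, with active unit. Hence
$V\simeq r^*\iota^*V$ on $\Theta/S$. The functor $\iota^*$ is left adjoint to
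$r^*$, and both are exact. Therefore
\[
\Ext^i_{\Theta/S}(\lambda_k,V)\simeq
\Ext^i_{\mathcal P}(\iota^*\lambda_k,\iota^*V).
\]
Now $\iota^*\lambda_k=\bigoplus_{c\in S_k}\Z\Hom_{\mathcal P}(c,-)$ is
projective. So $\Sigma(S,x)$ is nonempty, and it is a torsor under
$\prod_{c\in S_k}V(D_k,xc)$. The restriction map
$\Sigma(S,x)\to\prod_{c\in S_k}\Sigma(D_k,xc)$ is equivariant, hence
bijective.

It follows that the presheaf $Y:S\mapsto\coprod_{x\in X(S)}\Sigma(S,x)$ on
$\Theta$ takes globular sums to limits, so it is a strict $\infty$-category.
It also follows that $Y\to X$ is a trivial fibration. Since $X$ is a
polygraph, $Y\to X$ has a section. This is a compatible family of splittings
over all slices, that is, a splitting over $\Theta/X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
As in the proof of Theorem~\ref{thm:comp}, we may assume that $X$ is a strict
polygraph. By~\eqref{eq:zig}, the morphism $\alpha$ is then identified with
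\[
\e:M\otimes^{\mathrm L}_{\Theta/X}\lambda\longrightarrow
M\otimes_{\Theta/X}\lambda\longrightarrow\Ch(X,M).
\]
By the definition of abelianization, there is a presentation
\[
\bigoplus_{i<k}\Z\Hom_\Theta(D_k\amalg_{D_i}D_k,-)\longrightarrow
\Z\Hom_\Theta(D_k,-)\longrightarrow\lambda_k\longrightarrow0,
\]
whose first map is $(y,z)\mapsto y*_iz-y-z$. Its tensor product with $M$ is
the defining presentation of $\Ch_k(X,M)$. So the second arrow in $\e$ is
bijective.

The first arrow induces the edge morphism of the spectral sequence with
$E^1_{k,i}=\Tor_i^{\Theta/X}(M,\lambda_k)$. By the two lemmas, a nonzero term
with $i>0$ has $i\geq2$ and $k\geq2$. So the homotopy fibre of $\e$ has no
homology in degrees $\leq3$, and the theorem follows.
\end{proof}

The introduction of~\cite{GM} excludes weak local systems from the comparison
theorem for $1$-categories. The statement does extend to them.

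\begin{prop}
If $X$ is a $1$-category, then $\alpha$ is invertible for every weak local
system $M$ on $X$.
\end{prop}

\begin{proof}
Choose a strict polygraphic resolution $P\to X$ and a lift $cNX\to P$. Then
$\alpha$ is represented by $\Ch(cNX,M)\to\Ch(P,M)$. Both complexes are exact
functors of $M$ and commute with direct sums, by
\cite[Proposition~3.30]{GM}. Resolving $M$ by sums of representables, we are
reduced to the case $M=\Z\Hom_X(-,a)$.

In that case $\HT(X,M)=\HT(X/a,\Z)$. By \cite[Appendix~B]{GM}, the complex
$\Ch(P,M)$ is the abelianization of $P\times_XX/a$. This is a polygraph, by
the dual of \cite[Lemma~6.2]{GM}, and hence a resolution of $X/a$. Since $X/a$
has a terminal object, \cite[Theorem~6.1]{GM} shows that both homologies are
concentrated in degree $0$. There Theorem~\ref{thm:range} applies.
\end{proof}

\begin{sch}
Both bounds in Theorem~\ref{thm:range} are optimal. For the bubble we have
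$\HH_4(\mathbb B,\Z)=\Z$ and $\Hp4(\mathbb B,\Z)=0$ \cite[6.7]{GM}. So
injectivity can fail in degree $4$.

For degree $5$, let $\Gamma=\Z^3$. Since strict $2$-groupoids model all
homotopy $2$-types~\cite{MS}, there is a connected strict $2$-groupoid $X$
whose nerve has $\pi_1=\Gamma$, $\pi_2=\Z$ with trivial action, and nonzero
Postnikov invariant $\xi\in\HH^3(\Gamma,\Z)$. Let $R=\Q[\Gamma]$, and choose a
strict resolution $P\to X$ and a lift $cNX\to P$. We get a morphism
\[
U=\Ch(cNX,R)\longrightarrow U'=\Ch(P,R)
\]
of complexes of free $R$-modules. Applying $-\otimes_R\Q$ gives the comparison
morphism with rational coefficients.

The homology of $U$ is the rational homology of the universal cover of $NX$,
which is a $K(\Z,2)$. By Theorem~\ref{thm:range}, the map $\HH_qU\to\HH_qU'$
is bijective for $q\leq3$ and surjective for $q=4$. A generator of $\pi_2$
defines a $2$-functor $\mathbb B\to X$ which is bijective on $\pi_2$ of the
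nerves. It induces an isomorphism $\HH_4(\mathbb B,\Q)\to\HH_4U$. As
$\Hp4(\mathbb B,\Q)=0$, naturality gives $\HH_4U'=0$.

Now compare the spectral sequences $E^2_{p,q}=\HH_p(\Gamma,\HH_q(-))$ of $U$
and $U'$. They vanish for $p>3$. For $U'$, the term $E^2_{3,2}=\Q$ survives,
because the rows $q=3$ and $q=4$ are zero. So $\Hp5(X,\Q)$ maps onto
$E^\infty_{3,2}=\Q$. For $U$ we have the Serre spectral sequence of
$K(\Z,2)\to NX\to K(\Gamma,1)$. Its differential $E^3_{3,2}\to E^3_{0,4}$ is
dual to $d_3(z^2)=2\xi z\neq0$, where $z$ is the fundamental class of the
fibre. Hence $E^\infty_{3,2}=0$ for $U$, and $\HH_5(X,\Q)\to\Hp5(X,\Q)$ is not
surjective.
\end{sch}

\appendix

\section{The structure of a coherator}\label{app}

This appendix proves Lemma~\ref{lem:coh}.

\begin{paragr}\label{A1}
\emph{In a free theory $A$, every globular morphism $i:S'\to S$ is a
monomorphism.} Embed the globular set underlying $A[S']$ in a globular set $Z$
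in which every boundary bounds a cell. Extend the operations to $Z$ along the
tower. On tuples of $A[S']$ keep their values, and on other tuples choose any
cell with the required boundary. The morphism of globular sets $S'\to Z$
extends cell by cell to $S$. This gives a morphism of models $A[S]\to Z$ whose
composite with $A[i]$ is the inclusion. So $A[i]$ is injective.
\end{paragr}

\begin{paragr}\label{A2}
Suppose that $u:A\to\Theta$ is a functor under $\Theta_0$ that sends the
generators to active morphisms. \emph{If $u\varphi$ factors through a globular
morphism $i:S'\to S$, then so does $\varphi$.} By~\ref{A1} we may regard
$A[S']$ as a submodel of $A[S]$, and it suffices to treat cells.

Call a cell $y$ of $A[S]$ \emph{good} if $uy\in\Theta[S']$ implies
$y\in A[S']$. Let $Y$ be the globular set of cells that are good, together
with all their iterated sources and targets. It contains the cells of $S$. We
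show along the tower that it is closed under the operations. Let
$x:S_\omega\to Y$. The source and target of $x\omega$ lie in $Y$ by induction.
If $u(x\omega)$ factors through $i$, then so does $ux$, by ($\Theta$1). All
cells of $x$ then lie in $A[S']$, and so does $x\omega$. Thus $Y$ is a
submodel containing $S$, and $Y=A[S]$.
\end{paragr}

\begin{paragr}\label{A3}
Under the same hypothesis, \ref{A2} shows that $\varphi$ is algebraic if and
only if $u\varphi$ is active. Hence \emph{a parallel pair $f,g:D_{k-1}\to S$
is admissible if and only if $k\geq\dim S$ and $(uf,ug)=\partial a_{k,S}$.}
Given ($\Theta$2), only one point needs checking. Suppose that $f=i_sf'$ and
$g=i_tg'$ with $f'$ and $g'$ algebraic. Then $k\geq\dim S$. If we had
$k>\dim S$, the sources of $uf$ and $ug$ would be $i_sa_{k-2,S^-}$ and
$i_ta_{k-2,S^-}$, which differ. So $k=\dim S$.
\end{paragr}

\begin{proof}[Proof of Lemma~\ref{lem:coh}]
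We construct $u$ along the tower of $C$. Suppose that it is defined at some
stage and sends the generators of that stage to active morphisms. Let $\omega$
be a generator of dimension $k$ of the next stage. By~\ref{A3}, the morphism
$a_{k,S_\omega}$ lifts $(uf_\omega,ug_\omega)$. By ($\Theta$3) it is the only
lifting. This proves (a). Assertion (b) follows from \ref{A1} and~\ref{A2}.

For (c), the morphism $C[S]\to u^*\Theta[S]$ is surjective on objects. Let
$(f,g)$ be a $k$-boundary of $C[S]$ with $k\geq1$, and let $h$ be a $k$-cell
of $\Theta[S]$ with boundary $(uf,ug)$. Write $h=i\,a_{k,S'}$ with $i$
globular. By (b), we have $f=if'$ and $g=ig'$ for a parallel pair $(f',g')$.
This pair is admissible by~\ref{A3}, so it has a lifting $h'$ in $C$. By
($\Theta$3) we have $uh'=a_{k,S'}$, and $ih'$ is the required lift of $h$.
\end{proof}

\end{document}
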